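\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}

\title{The Vervaat transform of processes with exchangeable increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lupu, Pitman and Tang showed that the Vervaat transform of a Brownian bridge with negative endpoint is an excursion followed by a conditionally independent first passage bridge. We prove this decomposition for every process with exchangeable increments and negative endpoint, with jumps of both signs and no regularity assumption, and we identify the law of the split. To describe the two pieces, we construct first passage bridges for all values of Kallenberg's parameters. For regular L\'evy bridges the law of the split is given in terms of entrance laws.
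\end{abstract}

\noindent\textbf{Keywords:} exchangeable increments; first passage bridge; L\'evy bridge; local time; path decomposition; Vervaat transform.

\section{Introduction and main results}

The Vervaat transform $V$ cuts a path at its minimum and exchanges the two parts. Vervaat \cite{Ver} proved that it turns the standard Brownian bridge into the normalized excursion, and Biane \cite{Bia} gave a converse. Lupu, Pitman and Tang found what happens when the bridge ends below $0$.

\begin{theorem}[\cite{LPT}]\label{LPT}
Let $X$ be a Brownian bridge from $0$ to $\lambda<0$ of length $1$. The first return time $Z$ of $V(X)$ to $0$ has density
\begin{equation}\label{fZ}
\frac{|\lambda|}{\sqrt{2\pi s(1-s)^3}}\exp\Big(-\frac{\lambda^2s}{2(1-s)}\Big),\qquad 0<s<1.
\end{equation}
Given $Z$, the path $V(X)$ is a Brownian excursion of length $Z$ followed by an independent first passage bridge from $0$ to $\lambda$.
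\end{theorem}

Vervaat's theorem, which concerns the endpoint $0$, has been extended to stable processes by Chaumont \cite{Ch97}, to spectrally positive L\'evy processes by Miermont \cite{Mie}, and to more general L\'evy processes by Fourati \cite{Fou} and Uribe Bravo \cite{UB}. Chaumont and Uribe Bravo \cite{CU} and Angtuncio Hern\'andez and Uribe Bravo \cite{AU} carried it over to processes with exchangeable increments, or EI processes.

Less is known for other endpoints. Bertoin, Chaumont and Pitman \cite{BCP} constructed first passage bridges by a cyclic shift at a uniformly chosen level; see also Marzouk \cite{Mar}. That construction suits paths which cannot jump over levels. The results of \cite{CU} on the law given the exact minimum, with non-zero endpoint, are Brownian, and its authors name local times of discontinuous processes as the obstacle to going further. We know of no version of Theorem \ref{LPT} with negative jumps.

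In this paper we extend Theorem \ref{LPT} to all EI processes. This class contains every L\'evy process and every L\'evy bridge. We first fix notation.

A \emph{path} is a c\`adl\`ag function $w:[0,\zeta]\to\mathbb R$ with the convention $w(0-)=0$, so it may jump at either end. We write $h(w)=w(\zeta)$ for its increment, $w_{[s,t]}=(w(s+u)-w(s))_{0\le u\le t-s}$ for its pieces, and $\oplus$ for concatenation. Let $I=0\wedge\inf w$, and let $\tau$ be the first time $t$ at which $w(t)\wedge w(t-)=I$. Cutting at $\tau$ gives $w=A\oplus B$, where a jump at $\tau$ belongs to $A$ if it is negative and to $B$ if it is positive. The Vervaat transform is
\[V(w):=B\oplus A.\]

A \emph{parameter} is a quadruple $\pi=(T,\alpha,\sigma,\beta)$, where $T>0$, $\alpha\in\mathbb R$, $\sigma\ge0$, and $\beta$ is a square summable multiset of non-zero reals. Let $\PP^\pi$ be the law of
\begin{equation}\label{kal}
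X_t=\alpha\frac tT+\sigma b_t+\sum_i\beta_i\Big(1_{\{U_i\le t\}}-\frac tT\Big),\qquad 0\le t\le T,
\end{equation}
where $b$ is a Brownian bridge of length $T$ and the $U_i$ are uniform on $[0,T]$, all independent. By Kallenberg \cite{Kal}, the EI processes on $[0,T]$ are exactly the mixtures of these laws. The parameter $\pi(w)$ of a piece $w$ of $X$ consists of its length, its increment, the coefficient $\sigma$ of $X$, and the multiset of its jumps. We call $\pi$ a \emph{step} parameter if $\sigma=0$, $\beta$ is finite and $\sum\beta_i=\alpha$.

Our first result constructs the laws of the two pieces.

\begin{theorem}\label{exist}
Let $\pi=(T,\alpha,\sigma,\beta)$ be any parameter. The following limits exist and define laws on paths with parameter $\pi$:
\[
\FF^\pi:=\lim_{\delta\downarrow0}\PP^\pi(\,\cdot\mid\tau>T-\delta)\ \text{ if }\alpha<0,\qquad
\QQ^\pi:=\lim_{\delta\downarrow0}\PP^\pi(\,\cdot\mid\tau<\delta)\ \text{ if }\alpha>0.
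\]
For each $0<t<T$, the first limit holds on every event of $\sigma(X_s,s\le t)$, and the second on every event of $\sigma(X_s,s\ge t)$.
\end{theorem}

We call $\FF^\pi$ the \emph{first passage bridge} and $\QQ^\pi$ the \emph{positive bridge}. For $\alpha=0$ we let $\QQ^\pi$ be the usual EI excursion, that is the law of $V(X)$ under $\PP^\pi$. The exception is a step parameter with $\alpha=0$, for which we put $\QQ^\pi=\PP^\pi(\,\cdot\mid\tau=0)$. Pieces of length zero are understood to be trivial. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be any EI process on $[0,1]$ with $X_1<0$. Put $V=V(X)$ and $Z=\inf\{t:V_t<0\}$. Let $V^1$ be the path of length $Z$ which equals $V$ on $[0,Z)$ and ends at $V_{Z-}$, and let $V^2=V_{[Z,1]}$. Given $V_Z$, $\pi_1=\pi(V^1)$ and $\pi_2=\pi(V^2)$, the two pieces are independent, and
\begin{itemize}
\item $V^1$ is the positive bridge $\QQ^{\pi_1}$;
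\item $V^2$ is the first passage bridge $\FF^{\pi_2}$.
\end{itemize}
\end{theorem}

It is natural to condition on the jumps, because for fixed $\beta$ the two pieces share them out. For the L\'evy bridges of Corollary \ref{levy} it is enough to condition on $(Z,V_{Z-},V_Z)$. The law of the split has three parts.

\begin{theorem}\label{split}
In the setting of Theorem \ref{main}, the following hold.
\begin{enumerate}
\item Almost surely, $Z=0$ if and only if $\tau=1$.
\item Let $\rho=\inf\{t:X_t<X_1\}$ and $D=\{\rho<1,\ X\text{ is continuous at }\rho\}$. On $\{Z>0,V_Z=0\}$ the path $V$ is a.s.\ continuous at $Z$, and for measurable $G\ge0$,
\[\EE[G(\pi_1,\pi_2);\,Z>0,V_Z=0]=\EE[G(\pi(X_{[\rho,1]}),\pi(X_{[0,\rho]}));\,D].\]
\item For a jump time $u$, let $A^u\oplus B^u$ be the decomposition of $X-\Delta X_u1_{[u,1]}$ at its minimum. For measurable $G\ge0$,
\[\EE[G(V^1,\Delta V_Z,V^2);\,V_Z<0]=\EE\sum_{u:\,h(B^u)+\Delta X_u<0}\zeta(B^u)\,G(B^u,\Delta X_u,A^u).\]
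\end{enumerate}
\end{theorem}

Positive endpoints are reached by duality. The involution $\hat w(t)=w((\zeta-t)-)-w(\zeta)$ sends $\PP^\pi$ to $\PP^{\hat\pi}$, where $\hat\pi=(T,-\alpha,\sigma,-\beta)$. It commutes with $V$ when the minimum is unique. For non-step parameters it exchanges positive bridges and first passage bridges (Section \ref{s31}). Applying Theorem \ref{main} to $\hat X$ gives:

\begin{corollary}
Let $X$ be an EI process with $X_1>0$ whose parameter is a.s.\ not a step parameter, and let $\hat Z=\sup\{t:V_{t-}<X_1\}$. Given $V_{\hat Z}$ and their parameters, the pieces of $V$ strictly before and after $\hat Z$ are independent. The first is a positive bridge. The second is an excursion if $V_{\hat Z}=X_1$, and a first passage bridge otherwise.
\end{corollary}

It\^o's excursion theory is not available for a general EI process. We replace it by a local time at the minimum, defined as a Minkowski content in the manner of Kingman \cite{Kin}. Exchangeability determines this local time up to a random factor. Negative association and a zero--one law then determine the factor.

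\medskip\noindent\textbf{Organization of the paper:}
\begin{itemize}
\item Section \ref{s2} constructs the local time and establishes its symmetries.
\item Section \ref{s3} proves Theorem \ref{exist} and decomposes an arbitrary EI process at its minimum.
\item Section \ref{s4} proves Theorems \ref{main} and \ref{split}.
\item Section \ref{s5} recovers Theorem \ref{LPT} and treats L\'evy bridges.
\end{itemize}

\section{Local time at the minimum}\label{s2}

In Sections \ref{s2}--\ref{s4} the parameter $\pi$ is fixed, $\PP=\PP^\pi$, and $(\cG_t)$ is the usual augmentation of the filtration of $X$. We write $\mu(G)$ for $\int G\,d\mu$ and $|\mu|$ for the total mass of $\mu$.

Two facts are read off from \eqref{kal}. First, each rotation $\theta_uX=X_{[u,T]}\oplus X_{[0,u]}$ has law $\PP$. Second, given their parameters $\pi',\pi''$, the pieces $X_{[0,t]}$ and $X_{[t,T]}$ are independent with laws $\PP^{\pi'}$ and $\PP^{\pi''}$. Each of $\pi',\pi''$ determines the other.

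We also use a theorem of Knight \cite{Kni}, as stated in \cite[Section 1]{AU}: \emph{unless $\pi$ is a step parameter, there is a.s.\ exactly one $t$ with $X_t\wedge X_{t-}=I$.} If $\pi$ is not a step parameter, then a.s.\ no piece of positive length has a step parameter.

\subsection{Rearranging at stopping times}

A \emph{rule} is a measurable map $S$ from paths to $[0,\infty]$ such that, for $t\le\zeta$, the event $\{S<t\}$ depends only on the path up to time $t$. Reading $w$ by $S$ \emph{succeeds} if $S<\zeta$. It then yields the piece $w_{[0,S]}$ and the remainder $w_{[S,\zeta]}$.

\begin{lemma}\label{swap}
\begin{enumerate}
\item Let $S$ be a stopping time. On $\{S<T\}$, given $\cG_S$, the remainder $r=X_{[S,T]}$ has law $\PP^{\pi(r)}$. In particular $\cG_0$ is trivial. If stopping times $S_n<S$ increase to $S<T$, then $X$ is a.s.\ continuous at $S$.
\item Read $w$ from $X$ by a rule $S$, then read $w'$ from the remainder by a rule $S'$, and let $r$ be what is left. On the event that both readings succeed, $(w,w',r)$ has the same law as when $w'$ is read first and $w$ second.
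\end{enumerate}
\end{lemma}

\begin{proof}
(1) The claim holds for stopping times with finitely many values. Approximate $S$ from above by such times. The lengths and increments of the remainders converge, and their sets of jumps increase to that of $r$. By \eqref{kal} the finite-dimensional laws converge, which proves the first claim. The last claim holds because, given $\cG_{S_n}$, each remaining jump time is uniform on $[S_n,T]$.

(2) By (1) it is enough to consider $(w,w')$. Fix a rational $a\in(0,T)$. On $\{S<a\}$, given $\cG_S$, the path $X_{[S,T]}$ has the law of its rotation $X_{[a,T]}\oplus X_{[S,a]}$. Hence on the set $\{\zeta(w)<a,\ \zeta(w')<T-a\}$, the pair has the law obtained by reading $w$ from $X_{[0,a]}$ and $w'$ from $X_{[a,T]}$. In the other order, $w'$ is read from $X_{[0,T-a]}$ and $w$ from $X_{[T-a,T]}$. These two laws agree by rotation. As $a$ varies, the sets cover $\{\zeta(w)+\zeta(w')<T\}$.
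\end{proof}

We record two consequences. Successive pieces read by one rule are exchangeable, jointly with the remainder. Next, take $S'$ constant in (2). This shows that a property of the germ of $X$ at $0$, which has probability $0$ or $1$, has the same probability for the germ after any stopping time $S<T$. We call this the \emph{germ principle}.

\subsection{Construction of the local time}

Let $M$ be the closure of $\{t:\tau(X_{[0,t]})=t\}$, so that $\min M=0$ and $\max M=\tau$. A \emph{gap} is a component of $[0,\tau]\setminus M$. A \emph{ladder time} is a stopping time $S\in M$ with $X_S=\inf_{[0,S]}X$. After a ladder time, the set $M$ of the remainder is $M\cap[S,T]$, shifted to the origin. Points of $M$ which are right ends of gaps, or limits of $M$ from the right, satisfy $X_t=\inf_{[0,t]}X$.

Call $\pi$ \emph{regular} if $X$ enters $(-\infty,0)$ immediately, and \emph{irregular} otherwise. Step parameters are irregular. Let $\cE_\delta=\{w:\zeta(w)-\tau(w)<\delta\}$, and define a measure on $[0,T]$ by
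\[m_\delta(du)=1_{\{X_{[0,u]}\in\cE_\delta\}}\,du=1_{\{M\cap(u-\delta,u]\ne\emptyset\}}\,du.\]

\begin{lemma}\label{ratio}
Almost surely there is a probability measure $\bar m$ with support $M$ such that $m_\delta(\Phi)/|m_\delta|\to\bar m(\Phi)$ as $\delta\downarrow0$, for all bounded right-continuous $\Phi$. If $\pi$ is irregular, then $M$ is finite, $\tau<T$, and $\bar m$ is uniform on $M$. If $\pi$ is regular, then $\bar m$ has no atoms, $\tau>0$, and $X_{\tau-}=I$.
\end{lemma}

\begin{proof}
\emph{Irregular case.} Put $d_0=0$ and $d_k=\inf\{t>d_{k-1}:X_t<X_{d_{k-1}}\}$. By the germ principle, $d_k>d_{k-1}$ and each finite $d_k$ with $k\ge1$ is the time of a jump to a strictly lower level. In particular $d_k\ne T$. The pieces between these times are exchangeable, so $\PP(d_k<T,\,d_1>\eta)\le T/(k\eta)$ for $\eta>0$. Thus $M$ consists of finitely many $d_k$, and $m_\delta/\delta$ tends from the right to counting measure on $M$.

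\emph{Regular case.} An open interval meeting $M\cap[0,T)$ contains a ladder time $S_q=\inf(M\cap(q,T])$ with $q$ rational. By the germ principle, $M$ accumulates at $S_q$ from the right. Since $X$ does not jump at $T$, it follows that $M$ has no isolated points. Hence $\tau>0$ and $X_{\tau-}=I$. It now suffices to prove weak convergence to an atomless limit with support $M$.

Suppose that $M$ has positive Lebesgue measure with positive probability. Apply the germ principle at $\inf\{t:\mathrm{Leb}(M\cap[0,t])>0\}$. It shows that $M$ a.s.\ has positive measure immediately after $0$ and after each $S_q$. As $m_\delta$ decreases to $1_M(u)\,du$, we are done.

Suppose instead that $M$ is a.s.\ null. There are then infinitely many gaps immediately after each $S_q$. Rank the gaps by decreasing length, breaking ties at random. Apply Lemma \ref{swap} to the rule ``stop at the right end of the first gap longer than $\varepsilon$'', and let $\varepsilon\to0$. This shows that the $n$ longest gaps occur in uniformly random order, for every $n$. As for any exchangeable order (compare \cite{Gne}), the order is induced by i.i.d.\ uniform labels $\eta_j$.

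Let $N_\varepsilon(t)$ count the gaps in $[0,t]$ longer than $\varepsilon$. By the Glivenko--Cantelli theorem,
\[N_\varepsilon(t)/N_\varepsilon(T)\longrightarrow\sup\{\eta_j:\text{gap }j\subset[0,t]\}=:\bar m[0,t].\]
The labels are distinct and dense, so $\bar m$ is atomless with support $M$. Finally, $m_\delta[0,t]=\int_0^\delta N_\varepsilon(t)\,d\varepsilon+O(\delta)$ and $N_\varepsilon(T)\to\infty$.
\end{proof}

The next lemma rules out a loss of mass when $m_\delta$ is normalized by its mean.

\begin{lemma}\label{L2}
Let $c_\delta=\EE|m_\delta|$. Then $\PP(\cE_\delta)\le c_\delta/T$ and $\EE|m_\delta|^2\le2c_\delta^2$.
\end{lemma}

\begin{proof}
Put $p(u)=\PP(X_{[0,u]}\in\cE_\delta)$, so that $c_\delta=\int_0^Tp(u)\,du$. If a path lies in $\cE_\delta$, so does each of its terminal pieces. Hence $p(T)\le p(u)$, which is the first inequality.

For the second we use negative association in the sense of Joag-Dev and Proschan \cite{JP}: nondecreasing functions of disjoint sets of coordinates have nonpositive covariance. They show that multinomial vectors, and Gaussian vectors with nonpositive correlations, have this property. It is preserved by scalar multiples, independent sums and limits in law. By \eqref{kal}, the increments of $X$ over any partition of $[0,T]$ are therefore negatively associated.

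All paths with $\zeta<\delta$ lie in $\cE_\delta$. A path with $\zeta\ge\delta$ lies in $\cE_\delta$ if and only if
\[\inf_{[0,\zeta]}w-\inf_{[0,\zeta-\delta]}w<0.\]
The left side is a limit of its versions on finite grids, and these are nondecreasing functions of the increments. So for $u<v$,
\[\PP(X_{[0,u]}\in\cE_\delta,\ X_{[0,v]}\in\cE_\delta)\le\PP(X_{[0,u]}\in\cE_\delta,\ X_{[u,v]}\in\cE_\delta)\le p(u)\,p(v-u).\]
Integrating over $u<v$ gives the result.
\end{proof}

\begin{proposition}\label{loc}
There is an adapted random measure $L=Y\bar m$, with $Y>0$ and $\EE Y=1$, such that
\begin{equation}\label{conv}
c_\delta^{-1}\,\EE\int\Phi(u,X)\,m_\delta(du)\longrightarrow\EE\int\Phi(u,X)\,L(du)\qquad(\delta\downarrow0)
\end{equation}
for every bounded measurable $\Phi$ which is right-continuous in $u$. If $\pi$ is irregular, $L$ is a constant multiple of counting measure on $M$.
\end{proposition}

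\begin{proof}
By Lemma \ref{L2}, $Y_\delta=|m_\delta|/c_\delta$ is bounded in $L^2$. Let $Y$ be a weak limit point as $\delta\downarrow0$; then $\EE Y=1$. By Lemma \ref{ratio}, $Y\bar m[0,t]$ is a weak limit of $m_\delta[0,t]/c_\delta$, so it is $\cG_t$-measurable. Since $\bar m[0,t]>0$ for all $t>0$, the event $\{Y>0\}$ lies in $\cG_0$. Thus $Y>0$ a.s.

If $Y'$ is another limit point, then $Y'/Y$ is $\cG_0$-measurable for the same reason. It is therefore constant, and the constant is $1$. So $Y_\delta\to Y$ weakly in $L^2$, and \eqref{conv} follows from Lemma \ref{ratio}. In the irregular case $L$ is uniform on $M$, and $L\{0\}$ is $\cG_0$-measurable.
\end{proof}

\subsection{Symmetries of the pre-minimum path}

In this subsection $\pi$ is regular. By Mazur's lemma there are convex combinations $m^{(n)}$ of the measures $m_\delta/c_\delta$, $\delta<1/n$, with $|m^{(n)}|\to Y$ a.s. Then $m^{(n)}[0,t]\to L[0,t]$ for all $t$, by Lemma \ref{ratio}. We may thus define $L[0,t]=\limsup_n m^{(n)}[0,t]$ as one fixed functional of an arbitrary path. It is additive at ladder times, and $\gamma_l=\inf\{t:L[0,t]>l\}$ is a rule.

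Let $\Lambda=|L|$. For $l<\Lambda$, $\gamma_l$ is a ladder time, and we put $x_l=-X_{\gamma_l}$. Set $(\gamma_\Lambda,x_\Lambda)=(\tau,-I)$. Both $\gamma$ and $x$ are strictly increasing and right-continuous, vanish at $0$, and are continuous at $\Lambda$. Whenever $(\gamma,x)$ jumps at $l$, the path makes an excursion
\[\xi_l=(X_{\gamma_{l-}+v}+x_{l-})_{0\le v\le\gamma_l-\gamma_{l-}},\]
which may be a single negative jump of length zero. The \emph{code} $\Xi=(d\gamma,\,dx,\,\sum_l\delta_{(l,\xi_l)})$ is a triple of measures indexed by $l\in[0,\Lambda]$. It determines the pre-minimum path $A$.

\begin{lemma}\label{sym}
The law of $(\Xi,\Lambda,B)$ is invariant under the reflection $l\mapsto\Lambda-l$ of the index. For almost every $a>0$, its restriction to $\{a<\Lambda\}$ is invariant under the rotation $l\mapsto l-a\bmod\Lambda$.
\end{lemma}

\begin{proof}
Read $X$ repeatedly by the rule $\gamma_\eta$. On $\{n\eta<\Lambda\le(n+1)\eta\}$ we get $n$ exchangeable pieces and a remainder, which determines $\Lambda-n\eta$ and $B$. So we may permute the restrictions of $\Xi$ to the intervals $(k\eta,(k+1)\eta]$, $0\le k<n$, without changing the law.

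Reverse their order, or take $\eta=a/k$ and move the first $k$ intervals behind the others. As $\eta\to0$, the permuted measures converge a.s.\ to the reflected or rotated ones, and the excursions are moved without being altered. For the rotation we choose $a$ such that $\Xi$ has a.s.\ no atom at $a$.
\end{proof}

Let $A^*$ be the path given by the reflected code. It has the excursions of $A$ in the opposite order. It is unchanged if $L$ is replaced by another atomless measure with support $M$, so it is a function of $A$ alone. We have $A^{**}=A$, $\pi(A^*)=\pi(A)$, and
\begin{equation}\label{star}
A^*\oplus B\overset{d}{=}X.
\end{equation}

\section{First passage bridges}\label{s3}

\subsection{Proof of Theorem \ref{exist}}\label{s31}

Let $\alpha<0$, and put $\kappa=\inf\{t:X_t<I-\alpha\}$. We average over rotations, as in \cite{CU}. For $\delta<u<T$, the path $\theta_uX$ lies in $\cE_\delta$ if and only if
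\[\inf_{[0,u]}X<\min\Big(\inf_{[0,u-\delta]}X,\ \inf_{[u,T]}X-\alpha\Big).\]
As $\alpha<0$, this says that $X_{[0,u]}\in\cE_\delta$ and $\inf_{[0,u]}X<I-\alpha$. So for $\delta<\varepsilon<T$,
\[\PP(G;\cE_\delta)=\frac1{T-\varepsilon}\,\EE\int1_{\{u\ge\kappa\vee\varepsilon\}}\,G(\theta_uX)\,m_\delta(du).\]

Let $G$ be a bounded continuous function of finitely many coordinates. The integrand is then right-continuous in $u$, so \eqref{conv} applies. Letting $\delta\to0$ and then $\varepsilon\to0$,
\[c_\delta^{-1}\,\PP(G;\cE_\delta)\longrightarrow\frac1T\,\EE\int_{[\kappa,T]}G(\theta_uX)\,L(du).\]
Moreover $L[\kappa,T]>0$. Indeed, in the irregular case $0<\kappa\le\tau$ and $L\{\tau\}>0$. In the regular case $X_{\tau-}=I$ gives $\kappa<\tau$, and $\tau$ lies in the support of $L$. Hence $\PP(\cE_\delta)/c_\delta$ has a positive limit, and the finite-dimensional laws of $\PP(\,\cdot\mid\cE_\delta)$ converge to those of
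\begin{equation}\label{palm}
\FF^\pi(G)=\frac{\EE\int_{[\kappa,T]}G(\theta_uX)\,L(du)}{\EE\,L[\kappa,T]}.
\end{equation}
This law is carried by paths with parameter $\pi$ and $\tau=T$.

Fix $t<T$. Since $X\in\cE_\delta$ implies $X_{[t,T]}\in\cE_\delta$, the first inequality of Lemma \ref{L2}, applied to the remainder, gives
\[\PP(\cE_\delta\mid\cG_t)\le(T-t)^{-1}\,\EE\big[\,|m_\delta(X_{[t,T]})|\ \big|\ \cG_t\big].\]
By the second inequality, the right side has $L^2$ norm at most $\sqrt2\,c_\delta/(T-t)$. So the densities of $\PP(\,\cdot\mid\cE_\delta)$ on $\cG_t$ are bounded in $L^2$. Consequently
\begin{equation}\label{weak}
\PP(\cE_\delta\mid\cG_t)/\PP(\cE_\delta)\ \text{ converges weakly in $L^2$ to the density of $\FF^\pi$ on }\cG_t.
\end{equation}
This proves the theorem for $\alpha<0$.

Now let $\alpha>0$. If $\pi$ is a step parameter, then $\PP(\tau=0)>0$ and the limit is $\PP(\,\cdot\mid\tau=0)$. Otherwise the minimum is unique, so $\{\tau<\delta\}=\{\hat X\in\cE_\delta\}$ a.s. The limit is then the image of $\FF^{\hat\pi}$ under $w\mapsto\hat w$. \qed

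\subsection{Two sources of first passage bridges}

\begin{lemma}\label{markov}
Let $0\le y<-\alpha$ and $S=\inf\{t:X_t<-y\}$. Under $\FF^\pi$, on $\{S<T\}$ and given $X_{[0,S]}$, the remainder $r=X_{[S,T]}$ has law $\FF^{\pi(r)}$.
\end{lemma}

\begin{proof}
Fix $t<t'<T$. Let $H$ be bounded and $\cG_S$-measurable, and let it vanish off $\{S<t,\ X_S>\alpha\}$. Let $G$ be a bounded function of $X_{[S,t']}$. For $\delta<T-t'$ and $S<t$, we have $X\in\cE_\delta$ if and only if $r\in\cE_\delta$. By Lemma \ref{swap},
\[\PP(HG\mid\cE_\delta)=\EE\Big[H\,\frac{\PP(\cE_\delta\mid\cG_S)}{\PP(\cE_\delta)}\,\PP^{\pi(r)}(G\mid\cE_\delta)\Big].\]
On $\{S<t\}$ the ratio converges weakly in $L^2$ by \eqref{weak}. The last factor converges boundedly to $\FF^{\pi(r)}(G)$, by Theorem \ref{exist}. Thus $\FF^\pi(HG)=\FF^\pi(H\,\FF^{\pi(r)}(G))$. This suffices, because $X_S>\alpha$ holds $\FF^\pi$-a.s.\ on $\{S<T\}$.
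\end{proof}

Say that a finite measure $\mu$ on paths is of \emph{type F} if $\mu=\int\mu(dw)\,\FF^{\pi(w)}$. Every finite mixture measure $\int\FF^{\pi'}\,\varrho(d\pi')$ is of type F. The class is stable under sums, under multiplication by bounded nonnegative functions of $\pi(w)$, and under limits in total variation.

\begin{lemma}\label{U}
The measure $\cU(G)=\EE\int_{(0,T)}G(X_{[0,u]})\,L(du)$ is of type F.
\end{lemma}

\begin{proof}
Put $\pi_u=\pi(X_{[0,u]})$ and $f_\delta(u)=\PP^{\pi_u}(\cE_\delta)/c_\delta$. By Lemma \ref{L2}, $uf_\delta(u)\le\EE[Y_\delta\mid\pi_u]$. So $uf_\delta(u)$ is bounded in $L^2(du\otimes\PP)$. Let $uf(u)$ be a weak limit point; it is a function of $\pi_u$.

Take $G(w)=\varphi(\zeta(w),h(w))\,g(w)$. Here $g$ is a bounded continuous function of $w(t_1),\dots,w(t_k)$, and $\varphi$ is continuous with compact support in $(\max_it_i,T)\times(-\infty,0)$. By \eqref{conv} and Theorem \ref{exist},
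\begin{align*}
\cU(G)&=\lim_{\delta\downarrow0}\int_0^T\EE\big[f_\delta(u)\,\varphi(u,X_u)\,\PP^{\pi_u}(g\mid\cE_\delta)\big]\,du\\
&=\int_0^T\EE\big[f(u)\,\FF^{\pi_u}(G);\,X_u<0\big]\,du.
\end{align*}
Such $G$ determine measures on paths with $0<\zeta<T$ and $h<0$, and $\cU$ is carried by these paths.
\end{proof}

\subsection{Decomposition at the minimum}

The next theorem is the EI counterpart of Denisov's decomposition \cite{Den}. Conditional independence at the minimum of a Markov process goes back to Millar \cite{Mil}. For L\'evy processes and bridges see \cite{Ch13,UB}.

\begin{theorem}\label{den}
For every $\pi$, given $\pi(A)$ and $\pi(B)$, the paths $A$ and $B$ are independent with laws $\FF^{\pi(A)}$ and $\QQ^{\pi(B)}$.
\end{theorem}

\begin{proof}
Each of $\pi(A),\pi(B)$ determines the other. So it suffices to show that $A$ given $B$ has law $\FF^{\pi(A)}$, and that $B$ given $A$ has law $\QQ^{\pi(B)}$.

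\emph{Irregular case.} We have $\tau=d_k$ if and only if the remainder after $d_k$ has $\tau=0$. Hence
\[\EE[G(A)H(B)]=\EE\sum_{k:\,d_k<T}G(X_{[0,d_k]})\,\PP^{\pi(X_{[d_k,T]})}(H;\tau=0).\]
As a measure in $G$, the sum over $k\ge1$ is $\cU$ times a function of the parameter. Lemma \ref{U} then gives the law of $A$. The formula also shows that $B$ given $A$ has law $\PP^{\pi(B)}(\,\cdot\mid\tau=0)$, where the conditioning event has positive probability. This law is $\QQ^{\pi(B)}$; if $h(B)=0$, note that Knight's theorem forces $\pi(B)$ to be a step parameter.

\emph{Regular case, law of $A$.} If $\PP(\tau=T)>0$, then $\PP(\,\cdot\mid\tau=T)=\FF^\pi$ by definition. It remains to show that
\[\mu(G)=\EE[G(A)H(B);\,\tau<T]\]
is of type F. We may take $H\ge0$ to be a bounded continuous function of $\zeta(B)$ and of finitely many values $B(t_i\wedge\zeta)$. Put
\[\mu_a(G)=\EE[G(A_{[\gamma_a,\tau]})H(B);\,a<\Lambda,\ \tau<T].\]

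We claim that $\mu_a\to\mu$ in total variation as $a\downarrow0$. Fix $s<T$. Read $w=X_{[0,s]}$, then read $w'$ by the rule $\gamma_a$, and let $r$ be the remainder. Let $\Omega_a$ be the event that the readings succeed and $\tau<s$. Deleting $w'$ raises the later part of the path. So on $\Omega_a$ the path $w\oplus r$ has pre-minimum part $A$, and its post-minimum part $B_a$ is $B$ with $w'$ cut out.

If instead $w'$ is read first, then $w\oplus r=X_{[\gamma_a,T]}$, whose two parts are $A_{[\gamma_a,\tau]}$ and $B$. Lemma \ref{swap} therefore gives
\[\mu_a(G)\ge\EE[G(A)H(B_a);\,\Omega_a]\qquad\text{for all }G\ge0.\]
As $a\downarrow0$, the length and increment of $w'$ tend to $0$. So $H(B_a)1_{\Omega_a}\to H(B)1_{\{\tau<s\}}$ a.s. Since $|\mu_a|\le|\mu|$,
\[\limsup_{a\downarrow0}\|\mu_a-\mu\|\le2\,\EE[H(B);\,s\le\tau<T].\]
Letting $s\uparrow T$ proves the claim.

By the rotation in Lemma \ref{sym}, for almost every $a$ we may replace $A_{[\gamma_a,\tau]}$ by $X_{[0,\gamma_{\Lambda-a}]}$ in the definition of $\mu_a$. Hence
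\[\int_0^\eta\mu_a(G)\,da=\int_0^\infty\EE\big[G(X_{[0,\gamma_l]})H(B);\ l<\Lambda<l+\eta,\ \tau<T\big]\,dl.\]
Now $B$, $\Lambda-l$ and the event $\{\tau<T\}$ are functions of the remainder after $\gamma_l$. Conditioning on $\cG_{\gamma_l}$ shows that the right side is $\cU(G\psi)$, for a bounded function $\psi$ of the parameter. So $\eta^{-1}\int_0^\eta\mu_a\,da$ is of type F. Letting $\eta\to0$, so is $\mu$.

\emph{Regular case, law of $B$.} The minimum is unique, so $\hat X=\hat B\oplus\hat A$ is the decomposition of $\hat X$ at its minimum. We have found the law of the pre-minimum part for all parameters, in particular for $\hat\pi$. So on $\{\tau<T\}$, given $A$, the path $\hat B$ has law $\FF^{\pi(\hat B)}$. By Section \ref{s31}, $B$ then has law $\QQ^{\pi(B)}$.
\end{proof}

\section{Path decomposition of the Vervaat transform}\label{s4}

We now prove Theorems \ref{main} and \ref{split}. The triple $(\pi_1,V_Z,\pi_2)$ determines the parameter of $X$, and the identities in Theorem \ref{split} are linear in the law of $X$. So we may work under a fixed $\PP^\pi$ with $T=1$ and $\alpha<0$.

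Put $y=h(B)=\alpha-I$ and $\kappa=\inf\{t:X_t<-y\}$, as in Section \ref{s31}. Then $\kappa\le\tau$. With $A_1=A_{[0,\kappa]}$ we have
\[Z=\zeta(B)+\kappa,\qquad V_{[0,Z]}\text{ is }B\oplus A_1\text{ up to the initial jump of }B,\qquad V^2=A_{[\kappa,\tau]}.\]
More precisely, $V=(B\oplus A_1)\oplus V^2$. If $\tau<1$, then $Z>0$. If $\tau=1$, then $\pi$ is regular by Lemma \ref{ratio} and $V=X$, so $Z=0$. This is Theorem \ref{split}(1).

\subsection{The second piece}

Given $B$, the level $y$ is fixed and $A$ has law $\FF^{\pi(A)}$, by Theorem \ref{den}. By Lemma \ref{markov}, given $B$ and $A_1$, the path $V^2$ has law $\FF^{\pi_2}$. Both $V^1$ and $V_Z$ are functions of $(B,A_1)$, and they determine $\pi_2$. To prove Theorem \ref{main}, it therefore remains to show that $V^1$ has law $\QQ^{\pi_1}$ given $(\pi_1,V_Z)$.

\subsection{The first piece when it ends by a jump}

On $\{V_Z<0\}$, the path $V$ makes one of the jumps $\beta_j$ at time $Z$. Write $[\beta_j]$ for the path of length zero consisting of this jump. Then
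\[\theta_{U_j}X=X^j\oplus[\beta_j],\]
where $X^j$ is the rotation at $U_j$ of $X-\beta_j1_{[U_j,1]}$. By \eqref{kal} and rotation invariance, $X^j$ is independent of $U_j$. It has the law of $X-\beta_j1_{[U_j,1]}$, namely $\PP^{(1,\alpha-\beta_j,\sigma,\beta\setminus\{\beta_j\})}$. Decompose it at its minimum as $X^j=A^j\oplus B^j$.

We claim that, almost surely, $V_Z<0$ with the $j$th jump at $Z$ if and only if
\begin{equation}\label{cond}
U_j<\zeta(B^j)\quad\text{and}\quad h(B^j)+\beta_j<0,
\end{equation}
and that in this case $(V^1,V^2)=(B^j,A^j)$.

Suppose first that $V=V^1\oplus[\beta_j]\oplus V^2$ with $V_Z<0$. Then $U_j=\kappa\le Z$ and $X^j=V^2\oplus V^1$. The path $V^2$ first reaches its minimum at its end, and $V^1\ge0$. So $(A^j,B^j)=(V^2,V^1)$. Since $U_j\ne\zeta(B^j)$ a.s., \eqref{cond} holds.

Conversely, assume \eqref{cond}, and write $B^j=B'\oplus B''$ with $\zeta(B'')=U_j$. Then
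\[X=B''\oplus[\beta_j]\oplus A^j\oplus B'.\]
The piece $B''$ stays at or above the level $-h(B')$, and the jump lands strictly below that level. So $X$ first reaches its minimum at the end of $A^j$. Thus $V=B^j\oplus[\beta_j]\oplus A^j$, which proves the claim.

Integrating over $U_j$, we get
\[\EE[G(V^1,\Delta V_Z,V^2);\,V_Z<0]=\sum_j\EE\big[\zeta(B^j)\,G(B^j,\beta_j,A^j);\ h(B^j)+\beta_j<0\big].\]
This is Theorem \ref{split}(3). The weight and the event on the right depend only on $\beta_j$ and $\pi(B^j)$. Theorem \ref{den}, applied to $X^j$, now shows that $V^1$ has law $\QQ^{\pi_1}$ given $(\pi_1,V_Z)$ on $\{V_Z<0\}$.

\subsection{The first piece when it ends at zero}

Let $C=\{Z>0,V_Z=0\}=\{\tau<1,\ X_\kappa=-y\}$. In the irregular case, $X$ passes below any level only by a jump which undershoots it, so $C$ and $D$ are null. Assume then that $\pi$ is regular. On $\{\tau<1\}$ we have $y>0$ by uniqueness of the minimum. Also $x_\Lambda=y+|\alpha|$. In terms of the code,
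\[C=\{\tau<1,\ x_l=y\text{ for some }l\in(0,\Lambda)\},\]
and $\kappa=\gamma_l$ for this $l$. The reflected code satisfies $x^*_{(\Lambda-l)-}=x_\Lambda-x_l$. So $C$ occurs for $X$ exactly when the event
\[D'=\{\tau<1,\ x_{l-}=|\alpha|\text{ for some }l\in(0,\Lambda)\}\]
occurs for $A^*\oplus B$.

We check that $D'=D$ a.s. On $D'$, the first passage times below $\alpha+1/n$ increase to $S=\gamma_{l-}$ and are strictly smaller than $S$. By Lemma \ref{swap}, $X$ is continuous at $S$. Thus $S$ is a ladder time with $X_S=\alpha$, and $X$ goes below $\alpha$ immediately after it. Hence $S=\rho=\gamma_l$, the code has no atom at $l$, and $D$ holds.

Conversely, on $D$ we have $\tau<1$, $\rho=\gamma_l$ and $x_l=|\alpha|$ for $l=L[0,\rho]$. If $x_{l-}<x_l$, then $X$ would jump at $\rho$. So $D'$ holds.

It follows that on $C$ the code has no atom at the index corresponding to $\kappa$. So $V$ is continuous at $Z$, and $V^1=B\oplus A_1$. Also $A^*=(V^2)^*\oplus A_1^*$, and \eqref{star} gives
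\begin{equation}\label{key}
\big((V^2)^*,\ A_1^*\oplus B\big)\text{ on }C\quad\overset{d}{=}\quad\big(X_{[0,\rho]},\ X_{[\rho,1]}\big)\text{ on }D.
\end{equation}
Reflection preserves parameters, so this proves Theorem \ref{split}(2).

The time $\rho$ is a stopping time and $D\in\cG_\rho$. By Lemma \ref{swap} and \eqref{key}, on $C$ and given $\pi_1$, the path $A_1^*\oplus B$ has law $\PP^{\pi_1}$. The parameter $\pi_1$ has increment $0$, and it is a.s.\ regular by the germ principle. The pre-minimum part of this path is $A_1^*$. Applying \eqref{star} under $\PP^{\pi_1}$, we see that $A_1\oplus B$ also has law $\PP^{\pi_1}$. Hence
\[V^1=B\oplus A_1=V(A_1\oplus B)\]
has law $\QQ^{\pi_1}$. This completes the proofs of Theorems \ref{main} and \ref{split}. \qed

\section{The Vervaat transform of Brownian and L\'evy bridges}\label{s5}

\subsection{No negative jumps}

Let $\alpha<0$ and suppose that all $\beta_i$ are positive. Then $\pi$ is regular and $l\mapsto x_l$ is continuous. Given $\Lambda$, its increments over the intervals $(k\eta,(k+1)\eta]$ are exchangeable and nonnegative, and their maximum tends to $0$ with $\eta$. The variance formula for sampling without replacement shows that $x$ is linear. Its slope is $\cG_0$-measurable, hence constant.

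So $L[0,t]$ is a constant multiple of $-\inf_{[0,t]}X$. By \eqref{palm}, $\FF^\pi$ is the law of $X$ rotated at its first passage at a uniform level in $(I,I-\alpha)$. This is the construction of \cite{BCP}, where it is shown to give the usual first passage bridge in the Brownian case. Moreover $V_Z=0$, and by Theorem \ref{split},
\[Z\overset{d}{=}1-(\rho\wedge1).\]

For the Brownian bridge to $\lambda<0$ we have $\pi_1=(Z,0,1,\emptyset)$ and $\pi_2=(1-Z,\lambda,1,\emptyset)$. The density of $1-\rho$ is $p_s(0)\,g_{1-s}(\lambda)/p_1(\lambda)$, where $p$ is the heat kernel and $g_t(\lambda)$ is the density of the hitting time of $\lambda$. This equals \eqref{fZ}, and Theorem \ref{LPT} follows.

\subsection{L\'evy bridges}

Theorems \ref{main} and \ref{split} apply to L\'evy bridges without further conditions. To get formulas for every endpoint, we adopt the hypotheses of \cite{UB}. Let $P$ be the law of a L\'evy process with L\'evy measure $\nu$. Assume that $X_t$ has an integrable characteristic function for each $t>0$, and that $0$ is regular for both half-lines.

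Then $X_t$ has a positive continuous density $p_t$. The bridge $P_\mu$ from $0$ to $\mu$ of length $1$ has density $p_{1-t}(\mu-X_t)/p_1(\mu)$ with respect to $P$ up to each time $t<1$. Let $n$ and $\hat n$ be the excursion measures of $X-\inf X$ and $\sup X-X$, normalized as in \cite{Ch13}. Let $q_s$ and $\hat q_s$ be the densities of their entrance laws.

\begin{corollary}\label{levy}
Under $P_\lambda$, for every $\lambda<0$, the pieces $V^1$ and $V^2$ are independent given $(Z,V_{Z-},V_Z)$. On $\{V_Z=0\}$, $V^1$ is the Vervaat transform of the L\'evy bridge from $0$ to $0$ of length $Z$. With $T_\lambda=\inf\{t:X_t<\lambda\}$ and $0<s<1$,
\[P_\lambda(Z\in ds,\ V_Z=0)=\frac{p_s(0)}{p_1(\lambda)}\,P(1-T_\lambda\in ds,\ X\text{ is continuous at }T_\lambda).\]
For $y>0$ and $\lambda<y+j<0$,
\[P_\lambda(Z\in ds,\ V_{Z-}\in dy,\ \Delta V_Z\in dj)=\frac{s\,q_s(y)\,\hat q_{1-s}(y+j-\lambda)}{p_1(\lambda)}\,ds\,dy\,\nu(dj).\]
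\end{corollary}

\begin{proof}
Regularity and time reversal give $\tau<1$ a.s., so $Z>0$. On $D$, given $\rho=T_\lambda$, the piece $X_{[\rho,1]}$ is a bridge from $0$ to $0$ independent of $X_{[0,\rho]}$. This is the strong Markov property of $P_\lambda$. The assertions on $\{V_Z=0\}$ now follow from Theorems \ref{main} and \ref{split}(2).

For the rest we use \cite[Theorem 5]{Ch13}. Under $P$, for the path on $[0,t]$, the law of $(\tau,\hat A,B)$ is
\[du\otimes\hat n(\text{path up to time }u;\ u<\zeta)\otimes n(\text{path up to time }t-u;\ t-u<\zeta).\]
Let $p^+$ be the transition density of the process killed on leaving $(0,\infty)$, constructed in \cite{UB}. Passing to $P_\mu$ on $\{\tau<t\}$ multiplies this law by $p^+_{1-t}(X_t-I,\mu-I)/p_1(\mu)$. The path after time $t$ is then a bridge conditioned to stay above $I$. Both depend on $A$ only through $(\tau,I)$. Letting $t\uparrow1$, we find that under $P_\mu$ the paths $A$ and $B$ are independent given $(\tau,I)$. By the Chapman--Kolmogorov equation,
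\[P_\mu(\tau\in du,\ -I\in dx)=\frac{\hat q_u(x)\,q_{1-u}(x+\mu)}{p_1(\mu)}\,du\,dx.\]

Next, apply the Mecke formula to the jumps before time $t<1$, use the density of the bridge, and let $t\uparrow1$. This gives
\[P_\lambda\Big(\sum_u\Phi(\Delta X_u,\ X-\Delta X_u1_{[u,1]})\Big)=\int\nu(dj)\,\frac{p_1(\lambda-j)}{p_1(\lambda)}\,P_{\lambda-j}\big(\Phi(j,X)\big).\]
Insert this in Theorem \ref{split}(3), and use the previous paragraph with $\mu=\lambda-j$, $u=1-s$ and $x=y+j-\lambda$. Both the independence and the last formula follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AU} O. Angtuncio Hern\'andez and G. Uribe Bravo. Dini derivatives for exchangeable increment processes and applications. arXiv:1903.04745.

\bibitem{BCP} J. Bertoin, L. Chaumont and J. Pitman. Path transformations of first passage bridges. \emph{Electron. Commun. Probab.} 8:155--166, 2003.

\bibitem{Bia} P. Biane. Relations entre pont et excursion du mouvement brownien r\'eel. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 22:1--7, 1986.

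\bibitem{Ch97} L. Chaumont. Excursion normalis\'ee, m\'eandre et pont pour les processus de L\'evy stables. \emph{Bull. Sci. Math.} 121:377--403, 1997.

\bibitem{Ch13} L. Chaumont. On the law of the supremum of L\'evy processes. \emph{Ann. Probab.} 41:1191--1217, 2013.

\bibitem{CU} L. Chaumont and G. Uribe Bravo. Shifting processes with cyclically exchangeable increments at random. arXiv:1405.1335.

\bibitem{Den} I. V. Denisov. A random walk and a Wiener process near a maximum. \emph{Theory Probab. Appl.} 28:821--824, 1984.

\bibitem{Fou} S. Fourati. Vervaat et L\'evy. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 41:461--478, 2005.

\bibitem{Gne} A. Gnedin. The representation of composition structures. \emph{Ann. Probab.} 25:1437--1450, 1997.

\bibitem{JP} K. Joag-Dev and F. Proschan. Negative association of random variables with applications. \emph{Ann. Statist.} 11:286--295, 1983.

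\bibitem{Kal} O. Kallenberg. Canonical representations and convergence criteria for processes with interchangeable increments. \emph{Z. Wahrsch. Verw. Gebiete} 27:23--36, 1973.

\bibitem{Kin} J. F. C. Kingman. An intrinsic description of local time. \emph{J. London Math. Soc. (2)} 6:725--731, 1973.

\bibitem{Kni} F. B. Knight. The uniform law for exchangeable and L\'evy process bridges. \emph{Ast\'erisque} 236:171--188, 1996.

\bibitem{LPT} T. Lupu, J. Pitman and W. Tang. The Vervaat transform of Brownian bridges and Brownian motion. \emph{Electron. J. Probab.} 20, no. 51, 2015.

\bibitem{Mar} C. Marzouk. Scaling limits of random looptrees and bipartite plane maps with prescribed large faces. arXiv:2202.08666.

\bibitem{Mie} G. Miermont. Ordered additive coalescent and fragmentations associated to L\'evy processes with no positive jumps. \emph{Electron. J. Probab.} 6, no. 14, 2001.

\bibitem{Mil} P. W. Millar. A path decomposition for Markov processes. \emph{Ann. Probab.} 6:345--348, 1978.

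\bibitem{UB} G. Uribe Bravo. Bridges of L\'evy processes conditioned to stay positive. \emph{Bernoulli} 20:190--206, 2014.

\bibitem{Ver} W. Vervaat. A relation between Brownian bridge and Brownian excursion. \emph{Ann. Probab.} 7:143--149, 1979.

\end{thebibliography}
\end{document}
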